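# How many Bruhat intervals are Boolean?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tenner characterized and counted the Boolean intervals and the lattice intervals of $S_n$ whose bottom element has rank at most one, and asked how common such intervals are in general. We remove the restriction on the bottom element. Uniformly in $k$, the proportion of intervals of length $k$ that are lattices is $e^{-\xi}+o(1)$, and the proportion that are Boolean is $e^{-(1+\pi^2/3)\xi}+o(1)$, where $\xi=k^3/(n\ln n)^2$. The total number of intervals of either kind is $(n!)^{c+o(1)}$ for a constant $1<c<2$. We also extend Tenner's Fibonacci formulas from an atom to an arbitrary permutation padded with fixed points.

## 1. Introduction

An *interval* is an interval $[v,w]$ in the strong Bruhat order on $S_n$. Its *length* is $\ell(w)-\ell(v)$. Intervals of length at most 2 are Boolean. An interval of length 3 is an *$m$-crown*, the face poset of an $m$-gon [BB, §2.7]. The 2-crown is not a lattice, the 3-crown is Boolean, and the 4-crown is a non-Boolean lattice.

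### Known results

Tenner [T] showed that an interval is a modular lattice if and only if it is Boolean. Her main results characterize and count the Boolean and lattice intervals above an atom $s_j$.

Let $\mathcal P$ be either "Boolean" or "lattice", and let $N(v)$ count the intervals $[v,w]$ with property $\mathcal P$. Write $e_n$ for the identity of $S_n$ and $F_i$ for the Fibonacci numbers. By [T, §2, Theorem 5.3, Corollary 5.6],
$$N(e_n)=F_{2n-1},\qquad N(s_j)=\kappa F_{2j-2}F_{2(n-j)-2}\quad(2\le j\le n-2),\tag{1}$$
where $\kappa=16$ for Boolean intervals and $\kappa=17$ for lattices. We have simplified her lattice formula using $F_{p+q+1}=F_pF_q+F_{p+1}F_{q+1}$.

Question 6.1 of [T] asks for the proportion of Boolean intervals among all intervals, among those of a given size, and among those at a given rank. We read "size" as length and "rank" as the rank of the bottom element.

Later work on the strong order has been structural or extremal.

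- An interval is a lattice if and only if it contains no 2-crown (Dyer), if and only if its Richardson variety is toric [GKS]. Lattice intervals are face lattices of polytopes [BGS, GG].
- When $n$ is a power of 2 there are Boolean intervals of length $\frac n2\log_2n$ [ELPSW], and there are no longer ones [Opt].
- The proportions of Boolean intervals in $S_7$ are tabulated by length in [ELPSW].

Boolean intervals of the *weak* order were counted in [EHKM]. For the strong order I know of no earlier asymptotic answer to Tenner's question beyond bottom rank one.

### New results

Let $I_{n,k}$, $\Lambda_{n,k}$ and $B_{n,k}$ count all intervals, lattice intervals and Boolean intervals of length $k$ in $S_n$.

**Theorem A.** Put $\xi=k^3/(n\ln n)^2$. As $n\to\infty$, uniformly in $0\le k\le\binom n2$,
$$\frac{\Lambda_{n,k}}{I_{n,k}}=e^{-\xi}+o(1),\qquad \frac{B_{n,k}}{I_{n,k}}=e^{-(1+\pi^2/3)\xi}+o(1).$$
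If $\xi\to\xi_0<\infty$, then with probability tending to 1 a uniformly random interval of length $k$ is the direct product of a Boolean lattice, $C_2$ copies of the 2-crown, and $C_4$ copies of the 4-crown. The pair $(C_2,C_4)$ converges in law to independent Poisson variables with means $\xi_0$ and $\pi^2\xi_0/3$.

By [GKS], the first formula also gives the proportion of $k$-dimensional Richardson varieties in the complete flag variety that are toric.

**Theorem B.** There are constants $1.11<\beta\le\lambda<2$ such that $S_n$ has $(n!)^{\beta+o(1)}$ Boolean intervals and $(n!)^{\lambda+o(1)}$ lattice intervals.

There are $(n!)^2e^{-O(n)}$ intervals in all [HP], so the proportions are $(n!)^{\beta-2+o(1)}$ and $(n!)^{\lambda-2+o(1)}$. We do not determine $\beta$ or $\lambda$ exactly.

For the last theorem, write $\oplus$ for the direct sum of permutations. Given $i$, put $\chi(w)=|\{j\le i:w(j)>i\}|$. When $\chi(w)\le1$, define permutations $w^-$ of $\{1,\dots,i+1\}$ and $w^+$ of $\{i,\dots,n\}$ by
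$$w^-(j)=\min(w(j),i+1)\quad(j\le i),\qquad w^+(j)=\max(w(j),i)\quad(j>i).$$

**Theorem C.**

(a) Let $v=\alpha\oplus e_3\oplus\gamma$, where $\alpha,\gamma$ may be empty, and let $i,i+1$ be positions of the summand $e_3$. An interval $[v,w]$ has $\mathcal P$ if and only if $\chi(w)\le1$ and both $[v^-,w^-]$ and $[v^+,w^+]$ have $\mathcal P$.

(b) For any permutation $u$, put $N_{pq}=N(e_p\oplus u\oplus e_q)$. For all $a,b\ge0$, with $F_{-2}=-1$,
$$N_{a+1,b+1}=\begin{pmatrix}-F_{2a-2}&F_{2a}\end{pmatrix}\begin{pmatrix}N_{11}&N_{12}\\N_{21}&N_{22}\end{pmatrix}\begin{pmatrix}-F_{2b-2}\\F_{2b}\end{pmatrix}.$$

(c) For fixed $r$, among the intervals $[v,w]$ of $S_n$ with $\ell(v)=r$, the proportion with $\mathcal P$ is
$$(1+o(1))\left(\frac{\kappa}{5+2\sqrt5}\right)^r\frac{F_{2n-1}}{n!}.$$

The main difficulty in Theorem A is that the top of a random interval is not a uniformly random permutation. Some permutations have about $n^2/4$ lower covers, against a typical $n\ln n$, and such permutations could in principle dominate the count. Sections 3 and 4 show that they do not when $k\le n^{0.95}$. Larger $k$ is handled separately.

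## 2. Components of an interval

A *configuration* is a finite set of points in the plane with distinct abscissae (*columns*) and distinct ordinates. We identify it with the permutation it represents, and compare configurations only when they have the same abscissae and the same ordinates.

Let $Q(p)$ be the open north-west quadrant at a point $p$, and put $\nu_X(p)=|X\cap Q(p)|$. We use two standard facts [BB, §2.1].

- $Y\le X$ if and only if $\nu_Y\le\nu_X$ everywhere.
- $Y\lessdot X$ if and only if $Y$ arises by a *flip*: take a rectangle whose NW and SE corners are in $X$ and whose interior misses $X$, and replace these corners by the other two.

Off the grid lines, a flip lowers $\nu$ by the indicator function of its rectangle.

A point $p$ of the plane *sees* $q\in X$ if $p$ and $q$ span a nonempty open rectangle that misses $X$. This relation defines the *visibility graph* on $X$.

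A *move* of $X$ is a pair $\mu=(A,A')$ with $A\subseteq X$ and $A'\le A$, such that $\Delta_\mu=\nu_A-\nu_{A'}$ vanishes on $X\setminus A$. Its *points* are those of $A$, and its *length* is $\ell(A)-\ell(A')$. Put $X\mu=(X\setminus A)\cup A'$. The rectangles flipped along a maximal chain of $[A',A]$ miss $X\setminus A$, so that chain gives a maximal chain of $[X\mu,X]$.

Given a maximal chain of $[Y,X]$, join two columns if some flip in the chain involves both. Tsukerman and Williams [TW, §4] proved that the resulting partition into connected blocks is independent of the chain. They also proved that the transpositions giving the atoms of $[Y,X]$ yield the same partition, as do those giving the coatoms.

Each block with at least two columns gives a *component* $(A,A')$, consisting of the points of $X$ and of $Y$ in those columns. The *support* of $[Y,X]$ is the union of these sets $A$. A move $(A,A')$ with $|A|\ge2$ is *connected* if $[A',A]$ has a single block.

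**Lemma 1.** Let $[Y,X]$ have length $k$.

(i) Each component is a connected move of $X$, and any union of components is a move of $X$. The poset $[Y,X]$ is the product of the intervals $[A',A]$ over its components.

(ii) A component of length $r$ has at most $r+1$ points and is connected in the visibility graph of $X$. The support $V$ has at most $2k$ points, and $[Y,X]$ has at least $|V|/2$ atoms.

(iii) The intervals with top $X$ whose components are those of $[Y,X]$ together with one more are exactly the intervals $[Y\mu,X]$, where $\mu$ is a connected move of $Y$ avoiding the columns of $V$. The extra component is $\mu$.

*Proof.* The flips in one block form a maximal chain of $[A',A]$. Consecutive flips in different blocks can be interchanged. Indeed, in the other order each step still swaps an inverted pair, and the total drop in length is 2, so both steps are covers. The flips of any set of blocks can therefore be performed first, or last. This gives the assertions about moves in (i) and (iii).

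Any two comparable elements of $[Y,X]$ lie on a maximal chain, so restriction to the blocks is an order-preserving map to the product. Taking unions is an order-preserving inverse, since $\nu$ is additive. Part (ii) follows from the three descriptions of the blocks. ∎

**Lemma 2.** If $\mu=(A,A')$ is a move of $X$ and $\Delta_\mu(p)>0$, then $p$ sees a point of $A$.

*Proof.* Let $q_1,\dots,q_s$ be the points of $X\cap Q(p)$ seen by $p$. They form an increasing sequence. Put $U=\bigcup Q(q_i)\subseteq Q(p)$, and define $o_i$ by $Q(o_i)=Q(q_i)\cap Q(q_{i+1})$. Then $1_U=\sum1_{Q(q_i)}-\sum1_{Q(o_i)}$.

If no $q_i$ is in $A$, then $A\cap Q(p)\subseteq U$ and every $\Delta_\mu(q_i)$ is zero. Hence
$$\Delta_\mu(p)\le|A\cap U|-|A'\cap U|=\sum\Delta_\mu(q_i)-\sum\Delta_\mu(o_i)\le0.\qquad∎$$

## 3. Three counting lemmas

Put $g=\lfloor\log_2n\rfloor+1$.

**Lemma 3.** Let $m\le n$, and let $T$ be a positive integer. Some cover relations of $S_m$ can be declared *cheap* so that each permutation has at most $(T+1)mg$ cheap lower covers and at most $mg^2/T$ upper covers that are not cheap.

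*Proof.* Use integer coordinates. A cover $Y\lessdot X$ flips a rectangle with NW and SE corners $p,q\in X$, and SW and NE corners $a,c\in Y$.

For fixed $X$, classify the lower covers by $p$ and $\lfloor\log_2(q_1-p_1)\rfloor$. There are at most $mg$ classes, and within a class the points $q$ form an increasing sequence. Declare the first one and the last $T$ in each class cheap. This gives the first bound.

Now fix $Y$. A cover $Y\lessdot X$ that is not cheap has an earlier point $q^-$ and at least $T$ later points $q^+$ in its class. These points belong to $Y$, and the open rectangles they span with $p=(a_1,c_2)$ miss $Y$. Call each $q^+$ a *witness* for $c$.

*Each $c$ occurs in at most $g$ such covers.* Consider two of them, with SW corners $a,a'$ and $a_1<a'_1$, and let $q^-$ belong to the first. Suppose $a'_1<q^-_1$. If $a'_2>q^-_2$, then $a'$ lies inside the rectangle spanned by $p,q^-$. Otherwise $q^-$ lies inside the rectangle spanned by $a',c$. Both are impossible, so
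$$c_1-a'_1\le c_1-q^-_1<\tfrac12(c_1-a_1).$$
The widths of successive covers therefore at least halve, which proves the claim.

*Each $r\in Y$ witnesses at most $g$ points.* Suppose $r$ witnesses $c$ and $c'$, with $c_1<c'_1$. Both lie NW of $r$ and are seen by $r$ in $Y$, so $r_2<c_2<c'_2$. Let $a'$ be the SW corner of a cover for which $r$ witnesses $c'$. The rectangle $(a'_1,r_1)\times(r_2,c'_2)$ misses $c$, so $c_1\le a'_1$. Also $r_1-a'_1<2(c'_1-a'_1)$. Therefore
$$r_1-c'_1<\tfrac12(r_1-a'_1)\le\tfrac12(r_1-c_1),$$
and the claim follows in the same way.

So at most $mg/T$ points $c$ occur, each in at most $g$ covers. ∎

**Lemma 4.** Put $G=144g^3$. For $m\le n$, each element of $S_m$ is the top of at most $8^mG^r$ intervals of length $r$.

*Proof.* Let $f(m,r)$ be the maximum number. The bound is clear if $m\le1$ or $r=0$. Otherwise fix the top $X$.

At most $2^mf(\lfloor m/2\rfloor,r)$ of the intervals have support of size at most $m/2$. Every other interval $[Y,X]$ has at least $m/4$ atoms. By Lemma 3 with $T=8g^2$, at least $m/8$ of these are cheap covers of $Y$. Counting pairs consisting of $Y$ and a cheap atom gives
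$$f(m,r)\le2^mf(\lfloor m/2\rfloor,r)+72g^3f(m,r-1).$$
By induction, each term is at most $\frac128^mG^r$. ∎

**Lemma 5.** For large $n$ and $1\le j\le n^{0.95}$, we have $I_{n,j-1}\le(3j/n)I_{n,j}$.

*Proof.* An interval $[v,w]$ of length $j-1$ has at least $n-4j$ pairs of adjacent columns $i,i+1$ outside its support. For each pair, pass to $[vs_i,w]$ if $v(i)>v(i+1)$, and to $[v,ws_i]$ otherwise. The result has length $j$ and has $\{i,i+1\}$ as a block. Each interval of length $j$ arises at most $2j$ times. ∎

## 4. The top of a random interval

In this section and in §§5.1–5.3, $n$ is large and $0\le k\le n^{0.95}$. All estimates are uniform in $k$.

Let $X=(X_1,\dots,X_n)$ be independent uniform points of $[0,1)^2$, with law $\mathbb P$. Let $f_j(X)$ count the intervals of length $j$ with top $X$, and put $a_j=\mathbb Ef_j=I_{n,j}/n!$.

Let $\mathbb P_k$ be the law under which $X$ has density $f_k/a_k$ and $[Y,X]$ is uniform among these $f_k(X)$ intervals. Then $[Y,X]$ represents a uniformly random interval of length $k$. With $z=3k/n$, Lemma 5 gives
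$$a_k\ge1,\qquad a_{k-r}\le z^ra_k\quad(1\le r\le k).\tag{2}$$

Choose an integer $h$ so that $L=n2^{-h}$ lies in $[\ln^4n,2\ln^4n)$. A *cell of shape $j$*, for $0\le j\le h$, is a half-open dyadic rectangle of width $2^{-j}$ and height $2^{j-h}$. There are at most $n$ cells in all. The *neighbours* of a cell are the at most nine cells of the same shape that touch it, including itself.

A cell is *bad* if it contains no point of $X$ or more than $2L$ points. We call $X$ *good* if no cell is bad. A point of $X$ is *wild* if it lies in a neighbour of a bad cell, and *tame* otherwise.

**Lemma 6.** Every point $p$ of the square sees at most $D=90L(h+1)$ tame points.

*Proof.* Suppose $p$ sees the tame point $q$. Take the largest $j\le h$ with $|p_1-q_1|\le4\cdot2^{-j}$. We claim that $|p_2-q_2|\le2\cdot2^{j-h}$. This is trivial if $j=h$. If $j<h$ and the claim fails, the empty rectangle spanned by $p,q$ contains a neighbour of the cell of shape $j$ containing $q$. This contradicts tameness.

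So for each $j$, the point $q$ lies in one of at most 45 cells determined by $p$. That cell is not bad, so it contains at most $2L$ points. ∎

Put
$$\zeta=n^{-1/100},\qquad\theta=16\sqrt{G\zeta},\qquad\Phi=\sum_{r=0}^k\zeta^{-r}f_{k-r}.$$
The numbers $G,L,D$ are bounded by powers of $\ln n$, so $\theta DL\to0$. By (2), $\mathbb E\Phi\le2a_k$.

**Lemma 7.** Suppose $X$ has $W$ wild points, and $X'$ is obtained from $X$ by replacing at most $s$ points. Then
$$f_k(X)\le e^{2\theta(W+s(D+1))}\,\Phi(X').$$

*Proof.* Let $S\subseteq X$ consist of the wild points, the removed points, and the points seen in $X$ by a new point. Then $|S|\le W+s(D+1)$. Let $m_r$ count the intervals of length $r$ with top $X$ all of whose components meet $S$. We first show
$$\sum_rm_r\zeta^r\le e^{2\theta|S|}.\tag{3}$$

By Lemmas 1 and 4, the intervals with a given nonempty support $V$ contribute at most
$$8^{|V|}\sum_{r\ge|V|/2}(G\zeta)^r\le\theta^{|V|}.$$
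Each possible $V$ is the vertex set of a forest in the visibility graph in which every tree has exactly one vertex in $S$, its root. All other vertices are tame, so each vertex has at most $D$ possible children.

Give a tree with $t$ vertices weight $\theta^t$. The trees with a given root have total weight at most $2\theta$. This follows by induction on their maximal depth, because $\theta(1+2\theta)^D\le2\theta$. The sum in (3) is thus at most $(1+2\theta)^{|S|}$, which proves (3).

Now split the components of an interval counted by $f_k(X)$ into those meeting $S$, of total length $r$, and the rest. By Lemmas 1 and 2, the rest form a move of $X'$ of length $k-r$. The two resulting intervals, with tops $X$ and $X'$, determine the original one because $\nu$ is additive. Hence $f_k(X)\le\sum_rm_rf_{k-r}(X')$, and (3) finishes the proof. ∎

**Proposition 8.** $\mathbb P_k(X\text{ is not good})=n^{-\omega(1)}$.

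*Proof.* Fix a set $\mathcal B$ of $b\ge1$ cells, with union $U$, and put $u=|X\cap U|$. Work under $\mathbb P$, and let $Z$ be an independent copy of $X$. Define
$$X'_i=\begin{cases}X_i&\text{if }X_i\notin U\text{ and }Z_i\notin U,\\ Z_i&\text{otherwise.}\end{cases}$$
Condition on which $X_i$ lie in $U$ and on their positions. The $X'_i$ are then independent and uniform on the square. Thus $X'$ has law $\mathbb P$ and is independent of $X\cap U$.

The event $|Z\cap U|\le2bL$ is independent of $X$ and has probability at least $1/2$, by Markov's inequality. Suppose it holds and $\mathcal B$ is exactly the set of bad cells of $X$. Then Lemma 7 applies with $W\le u+18bL$ and $s\le u+2bL$. It gives
$$f_k(X)\le e^{\delta(u+bL)}\Phi(X'),\qquad\delta=6\theta D.$$

Let $\mathcal E$ be the event that all cells of $\mathcal B$ are bad for $X$. It depends only on $X\cap U$. Therefore
$$\mathbb P_k(\text{the set of bad cells is }\mathcal B)\le\frac{2\,\mathbb E\Phi}{a_k}\,\mathbb E\big[1_{\mathcal E}e^{\delta(u+bL)}\big]\le4e^b\,\mathbb P(\mathcal E)^{1/2}.$$
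The last step uses Cauchy–Schwarz, the bound $\mathbb Ee^{2\delta u}\le\exp(bL(e^{2\delta}-1))$, and $\delta L\to0$.

Some $b'\ge b/(h+1)$ cells of $\mathcal B$ have the same shape, and so are disjoint. On $\mathcal E$, at least half of them are empty or at least half are overfull. Any $t$ given disjoint cells are all empty with probability at most $e^{-tL}$. By Chernoff's bound, they are all overfull with probability at most $e^{-tL/3}$. Since $h+1\le2\ln n$,
$$\mathbb P(\mathcal E)\le2^{b'+1}e^{-b'L/6}\le e^{-b\ln^3n/14}.$$
Summing over the at most $n^b$ choices of $\mathcal B$, and over $b\ge1$, proves the proposition. ∎

If $X$ is good, its visibility graph has maximum degree at most $D$. Each point then lies in at most $D^{2(m-1)}$ connected sets of size $m$, as one sees by walking around a spanning tree. Put $K=128D^2G$, which is again bounded by a power of $\ln n$. Lemmas 1 and 4 give:
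$$\text{if $X$ is good, each point lies in at most $K^r$ connected moves of length $r$.}\tag{4}$$

## 5. Proof of Theorem A

### 5.1. Small components

We distinguish three types of connected move, according to the interval $[A',A]$.

| Type $\tau$ | Interval | Poset | $c_\tau$ |
|---|---|---|---|
| 1 | $[12,21]$ | two-element chain | $1$ |
| 2 | $[123,321]$ | 2-crown | $1$ |
| 4 | $[2143,4231]$ or $[1324,3412]$ | 4-crown | $\pi^2/3$ |

Types 2 and 4 are the only non-Boolean connected moves of length at most 3. Such a move has length 3, and has three or four points. With three points it is of type 2. With four points it has at least three atoms, and hence at least four because it is not Boolean. The only elements of $S_4$ with at least four upper covers are $2143$ and $1324$. Each has exactly four, and these force the tops listed.

Let $M_\tau(X)$ count the moves of $X$ of type $\tau$.

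**Lemma 9.** $\mathbb EM_\tau=(c_\tau+o(1))\,n\ln n$.

*Proof.* A move of type 1 corresponds to an inversion whose rectangle contains no other point. A move of type 2 corresponds to an inversion whose rectangle contains exactly one. Summing over the distance $d$ between the two positions gives
$$\mathbb EM_1=\sum_{d<n}\frac{n-d}{d+1},\qquad\mathbb EM_2=\sum_{d<n}\frac{(n-d)(d-1)}{d(d+1)}.$$
Both are asymptotic to $n\ln n$.

For type 4, the grid lines of the four points cut their bounding box into nine boxes. For $[2143,4231]$, the function $\Delta_\mu$ is positive on all but the SW and NE boxes. For $[1324,3412]$ the picture is the mirror image, so the two kinds have equal means.

Fix four columns, with $a,b,c$ columns strictly between consecutive ones. Let $t_1,t_2,t_3$ be the gaps between their four heights. The probability of a move of the first kind is
$$P=\int_{\substack{t_1,t_2,t_3>0\\t_1+t_2+t_3<1}}(1-t_2-t_3)^a(1-t_1-t_2-t_3)^{b+1}(1-t_1-t_2)^c\,dt.$$
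Put $d=a+b+c+1$, $i=d-a$ and $j=d-c$. The integrand is at most $e^{-it_1-dt_2-jt_3}$, so $P\le1/(ijd)$. Rescaling the variables by $i,d,j$ and applying dominated convergence shows that $ijdP\to1$ as $\min(i,j)\to\infty$.

For fixed $d$, the indices range over $i,j\le d<i+j$, and
$$\sum_{i,j\le d<i+j}\frac1{ij}=\sum_{i=1}^d\frac1{i^2}.$$
Indeed, passing from $d-1$ to $d$ adds $d^{-2}+\frac2d\sum_{i<d}\frac1i$ to the left side and removes $\sum_{i+j=d}\frac1{ij}=\frac2d\sum_{i<d}\frac1i$.

The terms with $\min(i,j)$ bounded contribute $O(1/d)$ to this sum. So the sum of $P$ for fixed $d$ is $(\pi^2/6+o(1))/d$ as $d\to\infty$. Each triple $(a,b,c)$ has $n-d-2$ placements. Summing over $d$ and doubling proves the claim. ∎

As a check, for $n=7$ the exact expressions above give 11772 two-crowns and 6144 four-crowns. Their sum is $241620-223704$, the number of non-Boolean intervals of length 3 according to the table in [ELPSW].

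### 5.2. Concentration

**Lemma 10.** With $\mathbb P_k$-probability $1-n^{-\omega(1)}$, the configuration $X$ is good and $|M_\tau(X)-\mathbb EM_\tau|\le2n$ for each $\tau$.

*Proof.* Let $X,X'$ be good and differ in $s$ points. By Lemma 2, a move of $X$ is also a move of $X'$ unless it contains a removed point or a point seen by a new point. By (4), $M_\tau$ is therefore $H$-Lipschitz on good configurations for the Hamming distance, where $H=(D+1)K^3$.

The function
$$\widetilde M(X)=\min_{X'\text{ good}}\big(M_\tau(X')+H\operatorname{dist}(X,X')\big)$$
is $H$-Lipschitz everywhere and equals $M_\tau$ on good configurations. Both functions are polynomially bounded, so Proposition 8 with $k=0$ gives $\mathbb E\widetilde M=\mathbb EM_\tau+o(1)$.

McDiarmid's inequality [M] says that an $H$-Lipschitz function of $n$ independent variables deviates from its mean by more than $t$ with probability at most $2e^{-2t^2/(nH^2)}$. Also $f_k/a_k\le n^{2k}$ by (2). Hence
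$$\mathbb P_k\big(|\widetilde M-\mathbb E\widetilde M|>n\big)\le2n^{2k}e^{-2n/H^2}=n^{-\omega(1)}.$$
Together with Proposition 8, this proves the lemma. ∎

### 5.3. The range $k\le n^{0.95}$

Let $X$ satisfy the conclusion of Lemma 10, and let $[Y,X]$ be any interval of length at most $n^{0.95}$. We count the ways to add a component of type $\tau$, as in Lemma 1(iii).

Each added component is a move of $X$. Conversely, by Lemma 2, a move of $X$ of type $\tau$ can be added unless it meets the support or contains a point seen by a point of $Y\setminus X$. By (4), this excludes at most $2n^{0.95}(D+1)K^3=o(n)$ moves. So there are $(c_\tau+o(1))n\ln n$ ways.

Let $C_\tau$ count the components of type $\tau$, and write $(x)_a$ for the falling factorial. Fix $a,b,c\ge0$ with $r=a+3b+3c\le k$. Adding marked components one at a time to an interval of length $k-r$ gives
$$I_{n,k}\,\mathbb E_k\big[(C_1)_a(C_2)_b(C_4)_c\big]=(1+o(1))\,I_{n,k-r}\,(\pi^2/3)^c(n\ln n)^{a+b+c}.\tag{5}$$
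Here we apply Lemma 10 with $k-r$ in place of $k$. Its exceptional event is negligible, because the number of ways is always at most $n^{4(a+b+c)}$.

Deleting one marked component and using (2) and (4) gives, for every $r\ge1$,
$$\mathbb E_k\big[1_{X\text{ good}}\cdot\#\{\text{components of length }r\}\big]\le n(Kz)^r.\tag{6}$$
For $k\ge1$, the expected total length of the components of length at least 2 is therefore $O(K^2k^2/n)+kn^{-\omega(1)}=o(k)$. Thus $\mathbb E_kC_1=(1+o(1))k$. Taking $(a,b,c)=(1,0,0)$ in (5) gives
$$\frac{I_{n,k}}{I_{n,k-1}}=(1+o(1))\frac{n\ln n}{k}\qquad(1\le k\le n^{0.95}).$$
Substituting this back into (5), we obtain
$$\mathbb E_k\big[(C_2)_b(C_4)_c\big]=(1+o(1))\,(\pi^2/3)^c\,\frac{(k)_{3(b+c)}}{(n\ln n)^{2(b+c)}}.\tag{7}$$
Both sides vanish if $k<3(b+c)$.

Suppose $\xi\to\xi_0<\infty$. The method of factorial moments and (7) give the stated Poisson limit. By (6) and Proposition 8, a component of length at least 4 exists with probability $O(K^4k^4/n^3)+o(1)=o(1)$. When there is none, Lemma 1(i) and §5.1 give the stated product decomposition. Such a product is a lattice exactly when $C_2=0$, and is Boolean exactly when $C_2=C_4=0$. This proves Theorem A in this case.

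Suppose instead that $\xi\to\infty$. Then (7) gives $\mathbb E_kC_2\sim\xi$ and $\operatorname{Var}C_2=o(\xi^2)$. By Chebyshev's inequality, $C_2>0$ with probability tending to 1, so $\Lambda_{n,k}/I_{n,k}\to0$.

### 5.4. The range $k>n^{0.95}$

In a Bruhat interval, each element of rank at least 2 covers at least two elements. In a lattice interval, each element is therefore a join of atoms. So a lattice interval of length $j$ has at least $j$ atoms.

Apply Lemma 3 with $T=\lceil2ng^2/j\rceil$. At least $j/2$ atoms are cheap covers of the bottom, and the interval above each atom is again a lattice. Thus $\frac j2\Lambda_{n,j}\le(T+1)ng\,\Lambda_{n,j-1}$. For $j\ge n^{0.95}-6$ this gives $\Lambda_{n,j}\le n^{0.11}\Lambda_{n,j-1}$, so
$$\Lambda_{n,k}\le n^{0.66}\Lambda_{n,k-6}.\tag{8}$$

Choose $\lfloor n/3\rfloor$ disjoint triples of consecutive positions. The *deficit* of a triple in $[v,w]$ is the number of inversions of $v$ in it plus the number of non-inversions of $w$ in it.

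A positive deficit can be reduced by 1 by an adjacent transposition that lowers $v$ or raises $w$. This lengthens the interval by 1. If the deficit is 0, the lifting property [BB, Proposition 2.2.7] shows that $[v,w]$ contains all six rearrangements of $v$ on the triple, and these form a 2-crown subinterval. So in a lattice interval every deficit lies in $\{1,\dots,6\}$.

Take a lattice interval of length $k-6$ and a triple other than the first five, with deficit $d$. Reduce its deficit to 0, and reduce by 1 the deficit of each of the first $6-d$ triples. The result has length $k$. The chosen triple can be recovered, as the only one beyond the first five with deficit 0. Each result therefore arises at most $36^6$ times, and
$$I_{n,k}\ge36^{-6}(\lfloor n/3\rfloor-5)\,\Lambda_{n,k-6}.$$
With (8), this gives $B_{n,k}\le\Lambda_{n,k}=O(n^{-0.34})I_{n,k}$.

Every sequence of pairs $(n,k)$ with $n\to\infty$ has a subsequence covered by §5.3 or §5.4. This proves the uniform statement and completes the proof of Theorem A. ∎

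## 6. Proof of Theorem B

Let $P(n)$ count the intervals of $S_n$ with property $\mathcal P$, and put $\eta(n)=\frac1n\ln P(n)$.

### A product construction

This construction is modelled on the dyadic cubes of [ELPSW]. Cut the positions of $S_{mt}$ into $m$ consecutive blocks of size $t$, and the values into $mt/b$ consecutive blocks of size $b$. Fix a 0/1 matrix with $m$ columns of sum $t$ and $mt/b$ rows of sum $b$. Consider the permutations whose numbers of points in the resulting boxes are given by this matrix.

This set is order-convex, since it is defined by the values of $\nu$ at the corners of the boxes. An element is specified by freely choosing its pattern in each position block and each value block. Its length is a constant plus the sum of the lengths of these patterns.

A transposition preserves the matrix exactly when its two points share a position block or a value block. It then changes only that block's pattern, by a transposition. Comparing covers shows that the set is isomorphic to the product poset $S_t^m\times S_b^{mt/b}$. If there are $R$ such matrices, then
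$$P(mt)\ge R\,P(t)^mP(b)^{mt/b}.\tag{9}$$

### Existence of the exponents and the lower bound

Taking $m=b$ in (9) gives $\eta(bt)\ge\eta(b)+\eta(t)$, so $\eta(b^j)\ge j\eta(b)$. Direct sums give $P(n)\ge P(b^j)^{\lfloor n/b^j\rfloor}$. Choosing $b^j$ to be the largest power of $b$ below $n/\ln n$, we get
$$\liminf_n\frac{\eta(n)}{\ln n}\ge\frac{\eta(b)}{\ln b}\qquad\text{for every }b\ge2.$$
Hence $\eta(n)/\ln n$ converges to its supremum, which is at most 2. This defines $\beta\le\lambda$.

Now take $b=3$, $m=10$ and $t=36\cdot10^j$. Of the 19 intervals of $S_3$, 18 are Boolean. Using each of the $\binom{10}3=120$ possible rows equally often gives $R\ge120^{(1-o(1))10t/3}$ as $j\to\infty$. By (9),
$$\eta(10t)\ge\eta(t)+\tfrac13\ln2160-o(1).$$
Thus $\beta\ge\frac13\log_{10}2160>1.11$.

### The upper bound

A lattice interval contains no two elements that differ by a transposition and whose lengths differ by more than 1. This follows from [D, Proposition 3.3]; see [GG, §2.2]. We deduce that every lattice interval $[v,w]$ has the following property.

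**(∗)** If $i_1<\dots<i_5$ and $v(i_1)<\dots<v(i_5)$, then $w(i)\in[v(i_1),v(i_5)]$ for some $i\in[i_1,i_5]$.

Put $p_j=(i_j,v(i_j))$ and $\Delta=\nu_w-\nu_v$. Suppose $\Delta\ge1$ off the grid lines in the rectangle spanned by $p_1,p_3$. Then swapping positions $i_1,i_3$ of $v$ gives an element of $[v,w]$ of length at least $\ell(v)+3$, which is impossible. So $\Delta$ vanishes at some point $q$ of this rectangle off the grid lines. Likewise it vanishes at such a point $q'$ of the rectangle spanned by $p_3,p_5$.

Consider the rectangle with SW corner $q$ and NE corner $q'$. Its number of points of $w$ minus its number of points of $v$ equals the sum of $\Delta$ at the other two corners, which is nonnegative. It contains $p_3$, so it contains a point of $w$. This proves (∗).

Let $n=6^s$, and let $v,w:\{1,\dots,n\}\to\{0,\dots,n-1\}$ be independent uniformly random *functions*. Reveal the base-6 digits of all their values, most significant first. Suppose that $j\le s-2$ digits have been revealed.

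For each prefix, list in increasing order the indices $i$ at which $v(i)$ has that prefix, and cut the list into consecutive groups of five. This gives at least $n/5-6^j$ complete groups. A *rival* of a group $i_1<\dots<i_5$ is an index $i\in[i_1,i_5]$ at which $w(i)$ has the group's prefix. Distinct groups have disjoint sets of rivals. So at least $n/5-n/36-n/10\ge n/14$ groups have at most nine rivals.

For each such group, with probability at least $6^{-14}$, the next digits of $v(i_1),\dots,v(i_5)$ are $0,1,2,3,4$ and the next digit of $w$ at every rival is 5. This violates (∗). Given the revealed digits, these events are independent for distinct groups.

Applying this for $j=0,\dots,s-2$, the number of lattice intervals is at most
$$n^{2n}\exp\big(-6^{-14}\,n(s-1)/14\big).$$
Since $s=\log_6n$, we conclude that $\lambda<2$. ∎

## 7. Proof of Theorem C

Here we write $\nu_x(p,q)=|\{j\le p:x(j)>q\}|$, so that $\chi(x)=\nu_x(i,i)$. When convenient, we extend $x^\pm$ by fixed points.

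**(a)** Let $t,t+1,t+2$ be the positions of the summand $e_3$. If $\chi(w)\ge2$, then directly from the definition
$$\nu_w(t,t),\ \nu_w(t,t+1),\ \nu_w(t+1,t+1)\ge1,\qquad\nu_w(t+1,t)\ge2.$$
The corresponding values for $v$ are $0,0,0,1$. Passing from $v$ to $\alpha\oplus321\oplus\gamma$ raises these four values by 1 and changes no others. So $w\ge\alpha\oplus321\oplus\gamma$, and $[v,w]$ contains a 2-crown. We may therefore assume $\chi(w)\le1$.

The map $x\mapsto(x^-,x^+)$ is a bijection from $\{x:\chi(x)\le1\}$ onto the pairs with $\chi(x^-)=\chi(x^+)$. It is an isomorphism of posets, by the following identities.

- For $p,q\le i$ we have $\nu_x=\nu_{x^-}$, and for $p,q\ge i$ we have $\nu_x=\nu_{x^+}$.
- For $p\le i\le q$ we have $\nu_x(p,q)=\min(\nu_x(p,i),\nu_x(i,q))$.
- For $q\le i\le p$ the same minimum formula holds for the function $\nu_x(p,q)-p+q=|\{j>p:x(j)\le q\}|$.

Consequently
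$$[v,w]\cong\{(x,y)\in[v^-,w^-]\times[v^+,w^+]:\chi(x)=\chi(y)\}.\tag{10}$$
If $\chi(w)=0$, this is the full product and the claim follows.

Suppose $\chi(w)=1$. In each factor, the set $\{\chi=1\}$ has a least element, the atom $v^\pm s_i$, because passing from $v^\pm$ to this atom changes only $\nu(i,i)$. The set $\{\chi=0\}$ has a greatest element, because the intersection of a lower Bruhat interval with a standard parabolic subgroup always has one [BFL].

If both factors are lattices, $\chi$ therefore preserves meets and joins, and (10) is a sublattice of the product. If both are Boolean, (10) identifies one coordinate of the first with one coordinate of the second, so it is Boolean. Conversely, the subinterval of (10) below $(w^-,v^+s_i)$ is isomorphic to $[v^-,w^-]$, and similarly for the other factor. Both properties pass to subintervals.

**(b)** In the setting of (a), write $v=\sigma\oplus\rho$ with $\sigma\in S_i$. Counting the cases $\chi(w)=0$ and $\chi(w)=1$ separately gives
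$$N(\sigma\oplus\rho)=N(\sigma)N(\rho)+\big(N(\sigma\oplus e_1)-N(\sigma)\big)\big(N(e_1\oplus\rho)-N(\rho)\big).\tag{11}$$
Let $\sigma$ fix its last letter, and take $\rho=e_b$ with $b\ge2$. Since $N(e_b)=F_{2b-1}$,
$$N(\sigma\oplus e_b)=F_{2b}N(\sigma\oplus e_1)-F_{2b-2}N(\sigma).$$
This holds trivially for $b=0,1$ as well. Applying it on the right of $u$, and its mirror image on the left, proves (b).

**(c)** The case $r=0$ is (1), so let $r\ge1$.

First, $N(v)=O_r(F_{2n-1})$ for every $v$ of length $r$. To see this, note that (11) implies $N(\sigma\oplus\rho)\le N(\sigma\oplus e_1)N(e_1\oplus\rho)$. The permutation $v$ is a direct sum of nontrivial summands of total size at most $2r$ and at most $r+1$ identity summands. Cut each identity summand $e_t$ with $t\ge4$ after its first position and before its last. This bounds $N(v)$ by a constant depending on $r$ times $\prod N(e_t)$, where $\sum t\le n$. The claim follows.

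Next, all but $o(n^r)$ of the permutations of length $r$ have the form $v=s_{j_1}\cdots s_{j_r}$, where $j_1$, the differences $j_{a+1}-j_a$, and $n-j_r$ all exceed $\ln n$. There are $(1+o(1))n^r/r!$ of these. For such $v$, induction using (1), (11) and the Fibonacci addition formula gives
$$N(v)=\kappa^rF_{2j_1-2}\,F_{2(n-j_r)-2}\prod_{a=1}^{r-1}F_{2(j_{a+1}-j_a)-3}.$$
The $r+1$ Fibonacci indices sum to $2n-1-3r$. With $\varphi=(1+\sqrt5)/2$ we have $\sqrt5\,\varphi^3=5+2\sqrt5$, so Binet's formula gives
$$N(v)=(1+o(1))\left(\frac{\kappa}{5+2\sqrt5}\right)^rF_{2n-1}.$$

Finally, for such $v$ we have $v\le w$ exactly when $w$ preserves none of the sets $\{1,\dots,j_a\}$. This holds for at least $(1-r/n)\,n!$ permutations $w$. So there are $(1+o(1))\,n!\,n^r/r!$ intervals with bottom of rank $r$, and dividing proves (c). ∎
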